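\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\newtheorem{remark}[thm]{Remark}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Ksl}[1]{\K^{#1\text{-sl}}}
\newcommand{\Sat}{\mathcal{S}}
\newcommand{\sea}{\mathfrak{C}}
\newcommand{\rest}{\upharpoonright}
\newcommand{\LS}{\operatorname{LS}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\EM}{\operatorname{EM}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
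\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}

\title[Categoricity spectra without good frames]{Categoricity spectra of abstract elementary classes without good frames}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Assuming the weak generalized continuum hypothesis, Vasey determined the possible categoricity spectra of abstract elementary classes with amalgamation and arbitrarily large models. His proof builds an $\omega$-successful good frame and then applies the Shelah--Vasey theory of excellence. We give a direct proof that uses neither. Starting from nonforking for single elements, we construct prime models over finite cubes generated by realizations of one minimal type, and we read off the categoricity transfer from these cubes.
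\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}

For an abstract elementary class (AEC) $\K$, let $\Cat(\K)$ be the class of cardinals $\mu \ge \LS(\K)$ in which $\K$ has exactly one model up to isomorphism. Put $h(\lambda) = \beth_{(2^\lambda)^+}$, and let WGCH be the statement that $2^\theta < 2^{\theta^+}$ for all infinite $\theta$. Vasey proved the following analogue of Morley's categoricity theorem \cite[Corollary 9.7]{Vas19}.

\begin{thm}\label{spectrum}
Assume WGCH. Let $\K$ be an AEC with amalgamation and arbitrarily large models. Then $\Cat(\K)$ has exactly one of the following forms:
\begin{enumerate}
\item $\emptyset$;
\item $[\LS(\K)^{+m}, \LS(\K)^{+n}]$, where $m \le n < \omega$;
\item $[\chi, \infty)$, where $\LS(\K) \le \chi < h(\LS(\K))$.
\end{enumerate}
\end{thm}

The published proof rests on a long chain of results. Our aim is to replace that chain by a short argument.

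\subsection{Earlier work}

In \cite{Vas19}, a theory of towers and the nonforking amalgamation of Jarden and Shelah \cite{JS13} produce good frames in successive cardinals. These are linked into an $\omega$-successful frame by \cite{Vas20}. Categoricity is then transferred by \cite[Chapter III]{She09} and by the multidimensional independence relations of Shelah and Vasey \cite{SV24}.

A recent preprint of OpenAI \cite{OAI26} gives a proof of eventual categoricity for all AECs in ZFC. It starts from unboundedly many categoricity cardinals and has no explicit threshold, so it does not yield Theorem \ref{spectrum}. Esp\'indola has announced a classification of spectra by topos-theoretic methods \cite{Esp23}. We use neither preprint.

\subsection{Main results}

We prove Theorem \ref{spectrum} as stated. As in \cite{Vas19}, it is deduced from a local transfer theorem which does not assume amalgamation, Theorem \ref{main}. This is \cite[Theorem 8.3]{Vas19}, with two differences that do not affect Theorem \ref{spectrum}.

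First, we list as a hypothesis a property $(\dagger)$ of limit models. It holds under amalgamation. The proof in \cite{Vas19} also uses it, but treats it as a consequence of nice stability, which it is not (Remark \ref{dagger-rmk}). Second, when the categoricity cardinal $\mu$ is a finite successor of the base cardinal, we obtain amalgamation and tameness only below $\mu$. That is also what the proof in \cite{Vas19} gives, and tameness can fail at $\mu$ (Remark \ref{endpoint-rmk}). We do not treat the applications in \cite{Vas19} to classes with no maximal models.

\subsection{Methods}

There are two main steps. The first is a reflection theorem (Theorem \ref{reflection}). If $\bM \subseteq \bN$ have size $\theta^+$ and $\bM$ is saturated, then at club many stages of their filtrations neither of $N^\delta$ and $\bM$ splits the type of the other over $M^\delta$. It is proved by decomposing $\bM$ into one-element steps in two ways. This theorem takes the place of nonforking amalgamation and successfulness.

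The second step constructs prime models over cubes (Theorem \ref{cubes}). We never define independence for a cube. We only prescribe which vertices contain certain realizations $a_i$ of a minimal type, a condition that is obviously preserved by unions. The weak diamond shows that the top of a cube is isolated over the other vertices at stationarily many stages of a filtration. To improve ``stationarily many'' to ``club many'', we show that a top which is not isolated can be made to split, while by reflection there is no splitting on a club.

Many ingredients are borrowed. The weak diamond tree, uniqueness triples and decompositions into them are Shelah's \cite[Chapters I and II]{She09}. So is the idea of trading a cardinal for a dimension \cite{She83}, developed for AECs in \cite{SV24}. Lemma \ref{decent} is from \cite[\S 3]{Vas20}, and Corollary \ref{tame} is close to the main result of that paper. Our use of minimal types and Vaughtian pairs follows \cite{She99, GV06}. The comparison of limits of different cofinalities in Lemma \ref{boundaries} adapts an argument of VanDieren \cite{Van16}. The final classification by bases is in the tradition of \cite{BL71, Zil05}. Cubes marked by a minimal type are also used to exclude Vaughtian pairs in \cite{OAI26}, at large cardinals of countable cofinality and by means of an independence calculus. Section \ref{ap-sec} follows \cite[\S 9]{Vas19}.

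Beyond textbook material, we quote only Facts \ref{basic}--\ref{wd} and, in the last section, Facts \ref{structure} and \ref{hanf}. All of them are background in \cite{Vas19} as well.

\section{Preliminaries}

We assume familiarity with AECs and orbital types, as in \cite{Bal09}. Embeddings are $\K$-embeddings and $\le$ is the ordering of $\K$. Let $\theta \ge \LS(\K)$. For $M \le N$ in $\K_\theta$, write $M \ll N$ if $N$ is universal over $M$. For a limit ordinal $\delta \le \theta^+$, a \emph{$(\theta,\delta)$-limit} is the union of a continuous $\ll$-chain of length $\delta$ in $\K_\theta$.

A model $M \in \K_\theta$ is \emph{superlimit} if it is universal in $\K_\theta$, has a proper extension, and its copies are closed under unions of chains of length less than $\theta^+$. Then $\Ksl{\theta}$ is the class of $N \in \K$ such that each subset of $N$ of size at most $\theta$ lies in a copy $M' \le N$ of $M$.

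The class $\K$ is \emph{nicely $\theta$-stable} if $\K_\theta$ is nonempty, has joint embedding and no maximal models, and the following hold in $\K_\theta$: every model extends to an amalgamation base, every amalgamation base has a $\ll$-extension which is an amalgamation base, and $(\theta,\delta)$-limits are amalgamation bases for $\delta < \theta^+$. In this case, by back and forth, two limits whose lengths have the same cofinality are isomorphic, and they are isomorphic over $M$ if both chains start at $M$. By interleaving chains, a superlimit is then a $(\theta,\delta)$-limit for every limit $\delta < \theta^+$.

\begin{fact}[{\cite[II.1.26, I.3.8, II.1.16, I.2.12]{She09}}]\label{basic}
Let $\theta \ge \LS(\K)$.
\begin{enumerate}
\item If $\K_\theta$ has a superlimit, then $\Ksl{\theta}$ is an AEC with L\"owenheim--Skolem number $\theta$, categorical in $\theta$.
\item\label{ab} If $2^\theta < 2^{\theta^+}$ and $\K_{\theta^+}$ has a universal model, then a superlimit of $\K_\theta$ is an amalgamation base in $\K_\theta$.
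\item\label{univ} If $\K_\theta$ has amalgamation and $(M_i)_{i \le \theta}$ is a continuous chain in $\K_\theta$ with each $M_{i+1}$ realizing all types over $M_i$, then $M_0 \ll M_\theta$.
\item\label{ap-int} If $\K$ has amalgamation in each cardinal of an interval $\Theta$ starting at $\theta$, then $\K_\Theta$ has amalgamation.
\end{enumerate}
\end{fact}

\begin{fact}\label{forking}
Let $\K$ be nicely $\theta$-stable with a superlimit in $\K_\theta$. Suppose that all models of size $\theta$ or $\theta^+$ embed into $\EM(\theta^+,\Phi)$, for some Ehrenfeucht--Mostowski blueprint $\Phi$ of size at most $\theta$. Then types of single elements over copies of the superlimit carry a nonforking relation with these properties.
\begin{enumerate}
\item It is invariant, monotone and transitive.
\item If $M \le N$, each type $p$ over $M$ has a unique nonforking extension $p|N$.
\item (Local character) If $(M_i)_{i \le \delta}$ is a continuous $\ll$-chain and $\delta < \theta^+$ is a limit, then each type over $M_\delta$ does not fork over some $M_i$, $i < \delta$.
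\end{enumerate}
\end{fact}

Here a type does not fork over $M$ if it does not split over some $M' \ll M$. Local character is the Shelah--Villaveces theorem, in the form of \cite[Theorem 3]{BGVV17}. Extension is \cite[I.4.10]{Van06}, uniqueness is \cite[2.16]{Vas17b}, and transitivity follows from these two.

\begin{fact}[The weak diamond, \cite{DS78}]\label{wd}
Assume $2^\theta < 2^{\theta^+}$, and let $F$ map $\bigcup_{\delta < \theta^+} ({}^\delta 2 \times {}^\delta \delta)$ into $2$. There is $d : \theta^+ \to 2$ such that for all $\nu : \theta^+ \to 2$ and $g : \theta^+ \to \theta^+$, stationarily many $\delta$ satisfy $g[\delta] \subseteq \delta$ and $F(\nu \rest \delta, g \rest \delta) = d(\delta)$.
\end{fact}

\section{Nice stability and a monster model}

The following is assumed until the end of Section \ref{main-sec}.

\begin{hypothesis}\label{hyp}
$\K$ is an AEC, $\lambda \ge \LS(\K)$, $\mu > \lambda^+$, and $\mu_0 = \min(\mu, \lambda^{+\omega})$. The letter $\theta$ ranges over the cardinals in $[\lambda,\mu_0)$.
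\begin{enumerate}
\item $2^\theta < 2^{\theta^+}$ for all $\theta$.
\item $\K$ has arbitrarily large models and is categorical in $\mu$.
\item $\K_\lambda$ and $\K_{\lambda^+}$ have superlimits.
\item $\K$ is nicely $\theta$-stable for all $\theta \ge \lambda^{++}$.
\item Every model of size $\mu_0$ has an extension of size at least $\mu$.
\item[$(\dagger)$] If $\theta^+ < \mu_0$, then every $(\theta,\theta^+)$-limit is a $(\theta^+,\theta^+)$-limit.
\end{enumerate}
\end{hypothesis}

\begin{lem}
For every $\theta$, there is a blueprint as in Fact \ref{forking}, and $\K$ is nicely $\theta$-stable.
\end{lem}
\begin{proof}
We argue as in \cite[Corollary 5]{BGVV17}. Fix a blueprint $\Psi$ of size at most $\lambda$. There are no maximal models in $\K_{[\lambda,\mu_0)}$, so a model of size $\theta$ or $\theta^+$ has an extension of size $\mu$. It therefore embeds into $\EM(\mu,\Psi)$, and hence into $\EM(\alpha,\Psi)$ for some $\alpha < \theta^{++}$. All such $\alpha$ embed into the lexicographic order ${}^{<\omega}\theta^+$. So we take $\Phi$ with $\EM(I,\Phi) = \EM({}^{<\omega}I,\Psi)$ for all $I$.

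Now let $\theta \in \{\lambda,\lambda^+\}$. The superlimit $M \in \K_\theta$ is an amalgamation base by Fact \ref{basic}(\ref{ab}). If there were $\theta^+$ types over $M$, we could realize them in one model of size $\theta^+$, and so in $\EM(\theta^+,\Phi)$. But an EM model on a well-order realizes at most $\theta$ types over a submodel of size $\theta$. Thus Fact \ref{basic}(\ref{univ}), applied in $\Ksl{\theta}$, gives universal extensions. By interleaving, all limits in $\K_\theta$ are copies of $M$. Nice stability follows.
\end{proof}

Let $\Sat_\lambda$ be the class of superlimits of $\K_\lambda$, and $\Sat_{\theta^+}$ the class of $(\theta,\theta^+)$-limits. Each is an isomorphism class. By $(\dagger)$, $\Sat_\theta$ is the class of $(\theta,\theta)$-limits. So its members are universal amalgamation bases, and they occur cofinally in the chain defining a member of $\Sat_{\theta^+}$.

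Fix $\sea \in \Sat_\kappa$. Here $\kappa = \mu_0$ if $\mu_0$ is a successor. Otherwise $\kappa < \mu_0$ is any cardinal above the finitely many that occur in the argument at hand; nothing will depend on the choice. A \emph{$\theta$-model} is a model $M \le \sea$ in $\Sat_\theta$. We write $\Aut(A)$ for the group of automorphisms of $\sea$ fixing $A$ pointwise. We write $x \equiv_A y$ if the possibly infinite tuples $x, y$ are conjugate under $\Aut(A)$; sets are regarded as tuples through an enumeration. To \emph{move $X$ into $N$ over $A$} is to apply a $g \in \Aut(A)$ with $g(X) \subseteq N$. A map is \emph{elementary} if it extends to an automorphism. The usual back and forth arguments, one cardinal at a time, give the following.

\begin{itemize}
\item Isomorphisms between $\theta$-models are elementary, and types over $\theta$-models are orbits.
\item A subset of size at most $\theta$ of a $\theta'$-model $N$, where $\theta < \theta' \le \kappa$, lies in a $\theta$-model inside $N$.
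\item Let $N$ be a $\theta^+$-model, $A \subseteq N$, and $|A|, |X| \le \theta$. Then $X$ can be moved into $N$ over $A$. The same holds if $A \subseteq M \ll N$ for $\theta$-models $M$ and $N$.
\end{itemize}

Call $\theta$ \emph{closed} if the members of $\Sat_\theta$ are superlimit. Both $\lambda$ and $\lambda^+$ are closed, and we will see in Corollary \ref{closed} that every $\theta$ is. For the rest of this section let $\theta$ be closed.

Boldface letters denote objects of size $\theta^+$, and $(N^\alpha)_{\alpha < \theta^+}$ denotes a filtration of $\bN$, that is, a continuous chain of subsets of size $\theta$ with union $\bN$. Any two filtrations agree on a club. We always filter a $\theta^+$-model by a $\ll$-chain of $\theta$-models. We say that $N$ is an \emph{$\omega$-limit over $A$} if it is the union of a $\ll$-chain of length $\omega$ of $\theta$-models containing $A$. If $N$ and $N'$ are $\omega$-limits over $A$ and $A'$, then any elementary map of $A$ onto $A'$ extends to an isomorphism $N \cong N'$.

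Fact \ref{forking} applies to $\theta$-models. Write $b \perp_M N$ if $\tp(b/N)$ does not fork over $M$. By local character and transitivity, this relation is preserved when $N$ runs through a continuous $\ll$-chain and we pass to the union. Write $b \perp_M \bN$ if $b \perp_M N$ for all $\theta$-models $N$ with $M \le N \le \bN$. By Fodor's lemma, for any $b$ and any $\theta^+$-model $\bN$ there is such an $M$. Conversely, every type over $M \le \bN$ has a realization $b$ with $b \perp_M \bN$. Indeed, take any realization, build a continuous $\ll$-chain of length $\theta^+$ from $M$ along which it does not fork, and map the union onto $\bN$ over $M$.

\begin{lem}[Conjugation]\label{conj}
Let $M \le N$ be $\theta$-models and let $p_1,\dots,p_k$ be types over $M$. Some isomorphism $M \cong N$ sends each $p_i$ to $p_i|N$. In particular, nonforking extensions of nonalgebraic types are nonalgebraic.
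\end{lem}
\begin{proof}
By local character, $M$ is an $\omega$-limit over some $M'$ over which no $p_i$ forks. Let $N'$ be an $\omega$-limit over $N$. By uniqueness, an isomorphism $M \cong N'$ over $M'$ sends $p_i$ to $p_i|N'$. In the same way some isomorphism $N \cong N'$ sends $p_i|N$ to $p_i|N'$.
\end{proof}

\section{The reflection theorem}

In this section we assume that $\theta^+ < \mu_0$ and that $\theta$ and $\theta^+$ are closed. Corollary \ref{closed} will make the last assumption redundant. We begin with the form in which the weak diamond is used.

\begin{lem}\label{tree}
Let $\bB \subseteq \sea$ be a filtered set, and put $B^{\theta^+} = \bB$. For $\alpha \le \theta^+$ and $\eta \in {}^\alpha 2$, let $h_\eta : B^\alpha \to P_\eta$ be elementary. Suppose that $h_\eta$ and $P_\eta$ are increasing and continuous along branches, and that $P_\eta$ is a $\theta$-model when $\alpha < \theta^+$. Then there is a branch $\nu$ such that, for stationarily many $\delta$, the node $\eta = \nu \rest \delta$ satisfies $h_{\eta 0} \equiv_{P_\eta} h_{\eta 1}$.
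\end{lem}
\begin{proof}
Take $\theta^+$-models $\bM \ll \bU$ with $\bB \subseteq \bM$. For each branch $\nu$ choose an automorphism $g_\nu$ with $g_\nu h_\nu = \id$ and $g_\nu(P_\nu) \subseteq \bU$. For a node $\eta$ and $g : P_\eta \to \bU$, let $F(\eta,g) = 0$ if $g \cup h_{\eta 0}^{-1}$ is elementary, and $F(\eta,g) = 1$ otherwise. If $\eta = \nu \rest \delta$ and $h_{\eta 0} \not\equiv_{P_\eta} h_{\eta 1}$, then $F(\eta, g_\nu \rest P_\eta) = \nu(\delta)$. Enumerate $\bU$ by $\theta^+$, and the $P_\eta$ by ordinals, coherently along the tree. Fact \ref{wd} then gives a function $d$, and $\nu = 1 - d$ is as required.
\end{proof}

\begin{lem}\label{univ-refl}
If $\bM \ll \bN$ are $\theta^+$-models, then $M^\delta \ll N^\delta$ for club many $\delta$.
\end{lem}
\begin{proof}
By universality, $\bN$ contains a continuous $\ll$-chain $(\bM_i)_{i \le \theta}$ of $\theta^+$-models starting at $\bM$. For club many $\delta$, the chain $(M_i^\delta)_{i \le \theta}$ is continuous, lies in $N^\delta$, and has the following property: for $i < \theta$ and $\alpha < \delta$, each type over $M_i^\alpha$ has a realization $b \in M_{i+1}^\delta$ with $b \perp_{M_i^\alpha} \bM_i$. By local character and uniqueness, $M_{i+1}^\delta$ realizes all types over $M_i^\delta$. Apply Fact \ref{basic}(\ref{univ}).
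\end{proof}

\begin{lem}\label{decent}
Let $M \le N$ be $\theta$-models and $p$ a type over $M$. Every $\theta^+$-model containing $M$ contains a realization of $p|N$.
\end{lem}
\begin{proof}
Suppose that $\bM \supseteq M$ contains none. For any $\theta$-model $M' \supseteq M$ and $\theta^+$-model $\bM' \supseteq M'$, Lemma \ref{conj} gives an automorphism sending $(\bM,M,p)$ to $(\bM',M',p|M')$. So $\bM'$ omits $p|N'$ for some $N' \supseteq M'$. Iterating, we get increasing chains $M_n \subseteq \bM_n$, $n < \omega$, such that $\bM_n$ omits $p|M_{n+1}$. Then the $\theta^+$-model $\bigcup_n \bM_n$ omits a type over its submodel $\bigcup_n M_n$, which is impossible.
\end{proof}

A $\theta$-model $N$ containing the $\theta$-model $M$ and the element $b$ is \emph{isolated over $Mb$} if, whenever $b \perp_M M'$, the relation $N^* \equiv_{Mb} N$ implies $N^* \equiv_{M'b} N$. These are Shelah's uniqueness triples.

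\begin{lem}\label{triples}
For every $M$ and $b$, some $\theta$-model is isolated over $Mb$.
\end{lem}
\begin{proof}
Filter a $\theta^+$-model $\bB$ so that $B^0 = M$ and $B^{\alpha+1}$ is an $\omega$-limit over $B^\alpha$. We build a tree as in Lemma \ref{tree}, with $h_\emptyset = \id$, $b \in P_\emptyset$, and $b \perp_M M_\eta$, where $M_\eta = \ran h_\eta$. If $P_\eta$ is not isolated over $M_\eta b$, choose $M'$ and $g \in \Aut(M_\eta b)$ with $b \perp_{M_\eta} M'$ and $g(P_\eta) \not\equiv_{M'b} P_\eta$. Otherwise let $M' = M_\eta$ and $g = \id$. Enlarge $M'$ to an $\omega$-limit over $M_\eta$, keeping $b \perp_{M_\eta} M'$. Let $h_{\eta 0} \supseteq h_\eta$ be an isomorphism onto $M'$, and let $h_{\eta 1} = g^{-1}h_{\eta 0}$. These have different types over $P_\eta$ unless $P_\eta$ is isolated. So some $P_\eta$ is isolated over $M_\eta b$, and Lemma \ref{conj} transfers this to $Mb$.
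\end{proof}

\begin{defin}
A \emph{resolution} is a continuous chain $(M_i)_{i < \gamma}$ of $\theta$-models, $\gamma \le \theta^+$, with elements $b_i$ such that $M_{i+1}$ is isolated over $M_i b_i$ whenever $i + 1 < \gamma$. A \emph{cover} of it is a continuous chain $(V_i)_{i < \gamma}$ of $\theta$-models such that $M_i \subseteq V_i$, $b_i \perp_{M_i} V_i$, and $V_{i+1}$ is an $\omega$-limit over $V_i \cup M_{i+1}$.
\end{defin}

\begin{lem}\label{covers}\
\begin{enumerate}
\item If $M'$ is an $\omega$-limit over the $\theta$-model $M$, some resolution starts at $M$ and ends at $M'$.
\item\label{cov-uq} Let $(V_i)$ and $(V_i')$ cover the same resolution $(M_i)$. If $x$ in $V_0$ and $x'$ in $V_0'$ are tuples with $x \equiv_{M_0} x'$, then $x \equiv_{\bigcup_i M_i} x'$.
\item\label{cov-ex} A resolution whose union is a $\theta^+$-model $\bM$ has a cover whose union contains any prescribed set of size $\theta^+$.
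\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{triples} and stability, any $\theta$-model starts a resolution of length $\theta + 1$ that realizes all types over it. Concatenate $\theta \cdot \omega$ of these, beginning at $M$. By Fact \ref{basic}(\ref{univ}) we reach an $\omega$-limit over $M$, which is isomorphic to $M'$ over $M$.

(2) We build a continuous chain of elementary maps $f_i$ fixing $M_i$. The map $f_0$ is defined on $M_0 x$ and sends $x$ to $x'$, and $f_i : V_i \cong V_i'$ for $i > 0$. Given $f_i$, extend it to an automorphism $g$. Let $b^*$ realize the nonforking extension of $\tp(b_i/M_i)$ to a $\theta$-model containing $g(V_i) \cup V_i'$. By uniqueness, $g(b_i) \equiv_{g(V_i)} b^* \equiv_{V_i'} b_i$. So $g(b_i) \equiv_{\ran f_i} b_i$, and we may assume $g(b_i) = b_i$. By isolation, $g(M_{i+1}) \equiv_{V_i'} M_{i+1}$. Hence $f_i \cup \id_{M_{i+1}}$ is elementary, and it extends to $f_{i+1} : V_{i+1} \cong V_{i+1}'$. Unions of these maps are isomorphisms of $\theta$-models or $\theta^+$-models, so they are elementary.

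(3) Take a $\theta^+$-model $\bU \gg \bM$. We build a continuous chain of embeddings $f_i : M_i \to \bM$ and a filtration $(V_i)$ of $\bU$ with $f_i(M_i) \subseteq V_i$. Start with $f_0 = \id$ and $V_0 = M_0$. By Lemma \ref{decent}, some $b \in \bM$ realizes $f_i(\tp(b_i/M_i))|V_i$. Extend $f_i$ to $f_{i+1} : M_{i+1} \to \bM$ with $f_{i+1}(b_i) = b$. Let $V_{i+1} \subseteq \bU$ be an $\omega$-limit over $V_i \cup f_{i+1}(M_{i+1})$ containing the $i$th element of $\bU$. Finally extend $\bigcup_i f_i$ to an automorphism $f$. Then $(f^{-1}(V_i))$ is a cover. Its union is universal over $f^{-1}(\bM)$, and hence over $\bM$. So a conjugate of this cover over $\bM$ contains the prescribed set.
\end{proof}

\begin{thm}[Reflection]\label{reflection}
Let $\bM$ be a $\theta^+$-model and $\bN \supseteq \bM$ a set of size $\theta^+$. For club many $\delta$, the following hold for all tuples of length less than $\theta^+$.
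\begin{enumerate}
\item\label{r1} If $x,x'$ are in $N^\delta$ and $x \equiv_{M^\delta} x'$, then $x \equiv_{\bM} x'$.
\item\label{r2} If $y,y'$ are in $\bM$ and $y \equiv_{M^\delta} y'$, then $y \equiv_{N^\delta} y'$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $y_\delta, y_\delta'$ witness the failure of (\ref{r2}) at $\delta$ if it fails, and let them be empty otherwise. Passing to a club, we may assume that $M^{\delta+1}$ is an $\omega$-limit over $M^\delta y_\delta y_\delta'$. So some $\tau_\delta \in \Aut(M^\delta)$ maps $M^{\delta+1}$ onto itself and $y_\delta$ to $y_\delta'$. Choose a resolution $T_\delta$ from $M^\delta$ to $M^{\delta+1}$. Concatenating the $T_\delta$ gives one resolution of $\bM$, and concatenating the $\tau_\delta(T_\delta)$ gives another. Take covers $(V_i)$ and $(V_i')$ of them whose unions contain $\bN$.

For club many $\delta$, the $\delta$th block of each concatenation starts at step $\delta$, and $N^\delta \subseteq V_\delta \cap V_\delta'$. Fix such a $\delta$. Lemma \ref{covers}(\ref{cov-uq}), applied to $(V_i)_{i \ge \delta}$, gives (\ref{r1}). Next, the $\delta$th blocks of $(\tau_\delta(V_i))$ and of $(V_i')$ both cover $\tau_\delta(T_\delta)$. So the same lemma gives $\tau_\delta(N^\delta) \equiv_{M^{\delta+1}} N^\delta$. Thus
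\[
y_\delta\, N^\delta \equiv y_\delta'\, \tau_\delta(N^\delta) \equiv y_\delta'\, N^\delta ,
\]
and (\ref{r2}) cannot have failed at $\delta$.
\end{proof}

Part (\ref{r1}) immediately gives:

\begin{cor}\label{tame}
A type over a $\theta^+$-model is determined by its restrictions to $\theta$-models.
\end{cor}

\begin{cor}\label{closed}
Every cardinal in $[\lambda,\mu_0)$ is closed.
\end{cor}
\begin{proof}
Suppose that $\theta$ and $\theta^+$ are closed and $\theta^{++} < \mu_0$. Let $G$ be the union of a chain $(G_i)_{i < \sigma}$ of $\theta^{++}$-models, with $\sigma \le \theta^{++}$ regular. Then $G \in \Ksl{\theta^+}$. By Fact \ref{basic}(\ref{univ}), it suffices to realize in $G$ each type $\tp(c/\bN)$ over a $\theta^+$-model $\bN \le G$. This is clear if $\sigma = \theta^{++}$. Otherwise we enlarge $\bN$ so that it is the union of a chain of $\theta^+$-models $\bN_i \le G_i$.

Take a $\theta$-model $M \le \bN$ with $c \perp_M \bN$. We may assume $M \le \bN_i$ for some $i$. This is automatic if $\sigma = \theta^+$. If $\sigma \le \theta$, enlarge $M$ to the union of a $\ll$-chain of $\theta$-models $M_i \le \bN_i$, and use local character and transitivity. Inside $G_i$ choose increasing $\theta^+$-models $\bL_j \supseteq M$ and elements $c_j \in \bL_{j+1}$, for $j < \theta^{++}$, with $c_j \equiv_M c$ and $c_j \perp_M \bL_j$.

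We claim that for each $\theta$-model $N \supseteq M$, all but at most $\theta$ of the $j$ satisfy $c_j \perp_M N$. If not, let $\bL$ be the union of the $\bL_j$ over the first $\theta^+$ exceptions, and let $\bW \supseteq \bL \cup N$ be a $\theta^+$-model. Take $\delta$ as in Theorem \ref{reflection} for $\bL \subseteq \bW$, with $M \subseteq L^\delta \subseteq W^\delta$ and $N \subseteq W^\delta$. By Lemma \ref{decent} and Theorem \ref{reflection}(\ref{r2}), every $b \in \bL$ satisfies $b \perp_{L^\delta} W^\delta$. One of these exceptional $j$ has $L^\delta \subseteq \bL_j$. Then $c_j \perp_M W^\delta$ by transitivity, a contradiction.

So a single $j$ satisfies $c_j \perp_M N$ for all $N \supseteq M$ in a filtration of $\bN$. By uniqueness and Corollary \ref{tame}, $c_j \equiv_{\bN} c$.
\end{proof}

\section{A minimal type and its pairs}

There are a $\lambda$-model $M_*$ and a nonalgebraic type $q$ over $M_*$ with only one nonalgebraic extension to each larger $\lambda$-model. Otherwise every nonalgebraic type would have a nonalgebraic forking extension, and $\omega$ such steps along a $\ll$-chain would contradict local character. Fix $M_*$ and $q$. From now on all models contain $M_*$, and $q(N)$ is the set of realizations of $q$ in $N$.

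For every $\theta$-model $M$ there are realizations of $q$ outside $M$, and they all have the same type $q_M$ over $M$. This follows by induction on $\theta$. Uniqueness comes from Corollary \ref{tame}. For existence over a $\theta^+$-model $\bM$, take a $\theta$-model $M \le \bM$ and a realization $a$ of $q_M$ with $a \perp_M \bM$. Note that $q_N = q_M|N$ for $\theta$-models $M \le N$.

\begin{defin}
A \emph{pair in $\theta$} consists of $\theta$-models $M \subsetneq N$ with $q(M) = q(N)$.
\end{defin}

\begin{lem}\label{orth}
Let $(M,N)$ be a pair in $\theta$, and let $p$ be the type over $M$ of an element of $N \setminus M$. Let $M' \supseteq M$ be a $\theta$-model, let $b$ realize $p|M'$, and let $a$ realize $q_{M'}$. Then $b \in N'$ for some pair $(M',N')$, and the type of $ab$ over $M'$ does not depend on the choice of $a$ and $b$.
\end{lem}
\begin{proof}
For the first part apply Lemma \ref{conj} to $p$ and $q_M$. For the second we may fix $b$. Then every choice of $a$ lies outside $N'$, and so realizes $q_{N'}$.
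\end{proof}

\begin{lem}\label{pairs}\
\begin{enumerate}
\item\label{p1} If $\theta^+ < \mu_0$, there is a pair in $\theta$ if and only if there is one in $\theta^+$.
\item\label{p2} There is no pair in $\theta$ if and only if $\Ksl{\theta}_{\theta^+} = \Sat_{\theta^+}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Club many stages of a pair in $\theta^+$ are pairs in $\theta$. Conversely, let $M$ and $p$ be as in Lemma \ref{orth}, and let $b$ realize $p$. By that lemma, if $b \perp_M M'$ and $a$ realizes $q$, then $b \perp_M M''$ for some $M'' \gg M'$ containing $a$. So by bookkeeping we can build continuous $\ll$-chains $M^\alpha \subseteq N^\alpha$ of length $\theta^+$, with $b \in N^0$ and $b \perp_M M^\alpha$, such that each element of $q(N^\alpha)$ lies in some $M^\beta$. Their unions form a pair in $\theta^+$.

(2) Given a pair $(M,N)$, Lemma \ref{orth} yields a strictly increasing continuous chain of length $\theta^+$ from $M$ that adds no realization of $q$. Its union omits $q_M$, so it is not in $\Sat_{\theta^+}$.

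Conversely, suppose that there is no pair. It suffices to show that $N_0 \ll N_{\theta \cdot \omega}$ for every strictly increasing continuous chain $(N_i)$ of $\theta$-models. Let $L_0 \supseteq N_0$ be a $\theta$-model. Build a continuous chain of embeddings $f_i : N_i \to \sea$ over $N_0$, and $\theta$-models $L_0 \le L_1 \le \cdots$, with
\[
\ran f_{\theta \cdot n} \subseteq L_n \quad\text{and}\quad q(L_n) \subseteq \ran f_{\theta \cdot (n+1)} .
\]
This is possible because $N_{i+1} \setminus N_i$ contains a realization of $q$, which $f_{i+1}$ can send to any realization outside $\ran f_i$. The models $\ran f_{\theta \cdot \omega} \subseteq \bigcup_n L_n$ have the same realizations of $q$, so they are equal. Thus $f_{\theta \cdot \omega}^{-1}$ embeds $L_0$ into $N_{\theta \cdot \omega}$ over $N_0$.
\end{proof}

\section{Building primary cubes}\label{cube-sec}

In this section $\mu_0 = \lambda^{+\omega}$.

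\subsection{Good systems}

\begin{defin}
Let $w$ be a set of finite size $n$. An \emph{$n$-cube in $\theta$} consists of $\theta$-models $(R_u)_{u \subseteq w}$, increasing with $u$, and realizations $(a_i)_{i \in w}$ of $q$, such that
\[
a_i \in R_u \iff i \in u .
\]
An \emph{$n$-boundary} is defined in the same way, with $u$ ranging over the proper subsets of $w$. A \emph{system} is a cube or a boundary. We write a cube as $(B,P)$, where $B$ is its boundary and $P = R_w$ is its \emph{top}. If $v \subseteq u$ and $R_u$ is defined, the \emph{face} $R[v,u]$ is the cube $(R_{v \cup t})_{t \subseteq u \setminus v}$ with the elements $(a_i)_{i \in u \setminus v}$.
\end{defin}

As a set of parameters, a system stands for the union of $M_*$, its models and its elements $a_i$. For systems of the same shape with the same $a_i$, we write $R \le S$ or $R \ll S$ if this relation holds at each vertex. An \emph{embedding} $R \to S$ is a compatible family of embeddings $R_u \to S_u$ over $M_*$, together with the assignment of each $a_i$ to the corresponding element of $S$.

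\begin{defin}
The following notions are defined together, by induction on the dimension.
\begin{enumerate}
\item A $\theta$-model $P$ containing a boundary $B$ is \emph{isolated over $B$} if, for every good boundary $C \ge B$ in $\theta$, the relation $P^* \equiv_B P$ implies $P^* \equiv_C P$.
\item A system is \emph{good} if the top of each of its faces is isolated over the boundary of that face.
\end{enumerate}
\end{defin}

All $0$-cubes and all $1$-boundaries are good. Goodness is invariant under isomorphism, since an isomorphism of cubes is elementary.

\begin{lem}\label{rigid}
Every embedding of a good system into a system is elementary.
\end{lem}
\begin{proof}
This is clear for cubes and $0$-boundaries. For $1$-boundaries it is the uniqueness of $q_M$. Let $f$ be an embedding of a good boundary $B$ of dimension at least $2$, and fix $j \in w$. As a set, $B$ is the union of the model $L = B_{w \setminus \{j\}}$ and the good boundary $A = (B_{u \cup \{j\}})_{u \subsetneq w \setminus \{j\}}$. By induction we may assume that $f$ fixes $A$. Now $A$ extends the boundary of the face $B[\emptyset, w \setminus \{j\}]$, over which $L$ is isolated. So $f(L) \equiv_A L$.
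\end{proof}

\begin{lem}\label{embed}
Let $S^0 \ll \dots \ll S^{n+1}$ be systems of dimension $n$. Every good system $R'$ of the same shape embeds into $S^{n+1}$. If $R \le R'$ is good and $R \le S^0$, the embedding can be taken over $R$.
\end{lem}
\begin{proof}
We define $f_u : R_u' \to S_u^{|u|+1}$ by induction on $|u|$. The maps already defined embed the boundary $B$ of $R'[\emptyset,u]$ into the boundary of $S^{|u|}[\emptyset,u]$. By Lemma \ref{rigid} they extend to an automorphism $g$. If $R$ is given, then $g(R_u) \equiv_{g(B)} R_u$ by isolation, so we may assume that $g$ fixes $R_u$. Now move $g(R_u')$ into $S_u^{|u|+1}$ over $S_u^{|u|}$.
\end{proof}

\begin{defin}
The union of a continuous $\ll$-chain of good systems in $\theta$, of limit length $\delta \le \theta^+$, is called a \emph{limit} if $\delta < \theta^+$, an \emph{$\omega$-limit} if $\delta = \omega$, and \emph{primary} if $\delta = \theta^+$.
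\end{defin}

So a system in $\theta^+$ is primary exactly when club many of its stages are good, and hence exactly when all its faces are primary. We always filter a primary system by a $\ll$-chain of good systems. By Lemmas \ref{rigid} and \ref{embed}, a good extension of a stage can be moved, over that stage, into a later stage. A back and forth along the two chains therefore shows:
\begin{quote}
$(\ast)$\quad Two limits in $\theta$ of the same shape, whose lengths have the same cofinality, are isomorphic. So are two primary systems in $\theta^+$ of the same shape.
\end{quote}
At a limit step of the back and forth we have an isomorphism between stages of the two chains. These are good, so the construction can continue.

\begin{lem}\label{prime}
Let $(\bB,\bP)$ be a primary cube and $\bN \supseteq \bB$ a $\theta^+$-model. Then $\bP$ embeds into $\bN$ over $\bB$. If $(\bB,\bN)$ is primary too, the embedding can be chosen onto.
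\end{lem}
\begin{proof}
Start by moving $P^0$ into $\bN$ over $B^0$. If $f : P^\alpha \to \bN$ fixes $B^\alpha$ and $\beta > \alpha$, then $f \cup \id_{B^\beta}$ is elementary by isolation. So it extends to an embedding $P^\beta \to \bN$. Take unions at limits. For the second statement, alternate such steps in the two directions.
\end{proof}

The next lemma lets us add a direction to a cube one vertex at a time.

\begin{lem}\label{exchange}
Let $(\bR_u)_{u \subseteq w}$ be a primary cube, let $j \notin w$, and let $a_j \notin \bR_w$ realize $q$. Suppose that models $\bR_{u \cup \{j\}}$ are given for $u \subsetneq w$, so that each $(\bR_t)_{t \subseteq u \cup \{j\}}$ is a primary cube. Then $(\bR_t)_{t \subsetneq w \cup \{j\}}$ is a primary boundary.
\end{lem}
\begin{proof}
Fix $i \in w$ and put $u = w \setminus \{i\}$. We need only check that $a_i \notin \bR_{u \cup \{j\}}$, and for this we show that $\bR_{u \cup \{j\}} \cap \bR_w = \bR_u$. Let $c$ lie in the intersection. Choose a good stage $(M,N)$ of the $1$-cube $(\bR_u, \bR_{u \cup \{j\}})$ with $c \in N$, and a $\theta$-model $L \le \bR_w$ containing $Mc$. As $a_j \notin L$, the $1$-boundary $(L,a_j)$ is a good extension of $(M,a_j)$. So some $g \in \Aut(Ma_j)$ moves $L$ into $\bR_u$. By isolation $g(c) \equiv_L c$. Hence $c = g(c) \in \bR_u$.
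\end{proof}

\subsection{The construction}

\begin{thm}\label{cubes}
For all $n$ and $\theta$, there is a primary $n$-cube in $\theta^+$ which is an $\omega$-limit.
\end{thm}

If the theorem holds in dimension $n$, then by $(\ast)$ the primary $n$-cubes in $\theta^+$ are exactly the $\omega$-limits. They are good, being isomorphic to a stage of a primary cube in $\theta^{++}$. So $(\ast)$ and Lemmas \ref{rigid} and \ref{prime} give the following, in the same dimension.

\begin{cor}\label{fill}
A primary boundary in $\theta^+$ can be completed to a primary cube inside any $\theta^+$-model that contains it. Every isomorphism between the boundaries of two primary cubes in $\theta^+$ extends to the cubes.
\end{cor}

We prove Theorem \ref{cubes} by induction on $n$, for all $\theta$ at once. The case $n = 0$ holds because $\theta^+$ is closed. Fix $n \ge 1$ and assume the theorem, and hence the corollary, in all smaller dimensions. Unless stated otherwise, systems now have dimension $n$.

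\begin{lem}\label{boundaries}\
\begin{enumerate}
\item Primary boundaries in $\theta^+$ exist. They are good $\omega$-limits, and each has a primary $\ll$-extension.
\item All limit boundaries in $\theta$ are good and isomorphic to each other. Every good boundary has a limit $\ll$-extension.
\end{enumerate}
\end{lem}
\begin{proof}
Take a primary $(n-1)$-cube and a realization of $q$ outside its top. Add the missing vertices in order of size, using Lemma \ref{exchange} and Corollary \ref{fill} in dimensions below $n$. This gives a primary boundary.

Do this in $\theta^{++}$, and let $(\bD_\alpha)_{\alpha < \theta^{++}}$ be a filtration of the result. The stages $\bD_{\omega \cdot k}$, for $1 \le k \le \omega$, are good $\omega$-limits in $\theta^+$. Their faces are $\omega$-limits of smaller dimension, so these stages are primary. Now (1) follows from $(\ast)$ and Lemma \ref{rigid}.

The primary boundary $\bD_{\omega \cdot \omega}$ is the union of the $\ll$-chain of primary boundaries $\bD_{\omega \cdot k}$, $1 \le k < \omega$. By Lemma \ref{univ-refl}, club many of its stages are $\omega$-limits in $\theta$. By $(\ast)$, any limit boundary in $\theta$ is isomorphic to such a stage, chosen of the right cofinality. This proves the first statement of (2). The second follows by embedding the given boundary into a stage.
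\end{proof}

\begin{lem}\label{stationary}
Every primary boundary $\bB$ lies in a $\theta^+$-model $\bP$ such that $P^\delta$ is isolated over $B^\delta$ for stationarily many $\delta$. In particular, there is an isolated model over every limit boundary.
\end{lem}
\begin{proof}
Thin out the filtration so that every good extension of $B^\alpha$ can be moved into $B^{\alpha+1}$ over $B^\alpha$. We build a tree as in Lemma \ref{tree}, with $P_\eta \ll P_{\eta 0}, P_{\eta 1}$. Suppose that $P_\eta$ is not isolated over $B = h_\eta(B^\alpha)$. Choose a good $C \ge B$ and $g \in \Aut(B)$ with $g(P_\eta) \not\equiv_C P_\eta$. Let $h_{\eta 0} \supseteq h_\eta$ be elementary with $C \le h_{\eta 0}(B^{\alpha+1})$, and let $h_{\eta 1} = g^{-1}h_{\eta 0}$. Then $h_{\eta 0} \not\equiv_{P_\eta} h_{\eta 1}$. At other nodes take any elementary extensions.

At limit levels, including level $\theta^+$, the map $h_\eta$ is an isomorphism of a good boundary onto a boundary. So it is elementary by Lemma \ref{rigid}. Take the branch $\nu$ given by Lemma \ref{tree}, and pull $P_\nu$ back along an automorphism extending $h_\nu$. The last statement follows from Lemma \ref{boundaries}(2).
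\end{proof}

It remains to pass from a stationary set to a club.

\begin{defin}
Let $B \le B'$ be good boundaries in $\theta$, and let $X \supseteq B$ be a set of size $\theta$. We say that $X$ \emph{splits $B'$} (over $B$) if there are good boundaries $C_1, C_2$ between $B$ and $B'$ with $C_1 \equiv_B C_2$ and $C_1 \not\equiv_X C_2$. We say that $X$ is \emph{free from $B'$} (over $B$) if:
\begin{enumerate}
\item[(a)] $X$ does not split $B'$, and
\item[(b)] for every good $C \ge B$, some conjugate of $B'$ over $X$ has a common good extension with $C$.
\end{enumerate}
\end{defin}

Freeness is preserved when $X$ or $B'$ is made smaller.

\begin{lem}\label{free-club}
Let $\bB$ be a primary boundary, and let $\bP \subseteq \bX$ be $\theta^+$-models containing it. For club many $\delta$, if $P^\delta$ is isolated over $B^\delta$, then $X^\delta$ is free from $B^\gamma$ over $B^\delta$ for all $\gamma > \delta$.
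\end{lem}
\begin{proof}
Choose primary boundaries $\bB = \bB_0 \ll \dots \ll \bB_{n+1}$, and $\theta^+$-models $\bY \ll \bZ$ with $\bX \cup \bB_{n+1} \subseteq \bY$. By Lemma \ref{univ-refl}, for club many $\delta$ all these relations hold between the $\delta$th stages, and Theorem \ref{reflection} holds at $\delta$ for $\bP \subseteq \bZ$. Fix such a $\delta$ with $P^\delta$ isolated.

(a) If $C_1 \equiv_{B^\delta} C_2$ are good boundaries between $B^\delta$ and $B^\gamma$, then $C_1 \equiv_{P^\delta} C_2$ by isolation. Both lie in $\bP$, so $C_1 \equiv_{Z^\delta} C_2$ by Theorem \ref{reflection}(\ref{r2}).

(b) Let $C \ge B^\delta$ be good. By Lemma \ref{embed}, some $g \in \Aut(B^\delta)$ has $g(C) \le B_{n+1}^\delta$. By isolation we may assume that $g$ fixes $P^\delta$. Since $Y^\delta \ll Z^\delta$, we may also assume that $g(X^\delta) \subseteq Z^\delta$. By Theorem \ref{reflection}(\ref{r1}) there is $g' \in \Aut(\bP)$ such that $k = g'g$ fixes $X^\delta$. For large $\beta$, the good boundary $g'(B_{n+1}^\beta)$ extends both $k(C)$ and $g'(B^\gamma) = B^\gamma$. So $k^{-1}(B^\gamma)$ is the required conjugate.
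\end{proof}

\begin{lem}\label{split}
Let $B$ be a limit boundary in $\theta$ and $X \supseteq B$ a $\theta$-model.
\begin{enumerate}
\item Every good $B' \ge B$ has a conjugate over $B$ from which $X$ is free.
\item If $X$ is not isolated over $B$, then $X$ splits some good extension of $B$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Take $\bB$ and $\bP$ as in Lemma \ref{stationary}, and $\bX \gg \bP$. Choose a limit $\delta$ in the club of Lemma \ref{free-club} such that $P^\delta$ is isolated and $P^\delta \ll X^\delta$. By Lemma \ref{boundaries}(2) we may assume $B = B^\delta$. Over $B$, we can move $X$ into $X^\delta$ and, separately, $B'$ into some $B^\gamma$.

(2) There are good extensions $C_1 \equiv_B C_2$ of $B$ with $C_1 \not\equiv_X C_2$. By (1), $X$ is free from some $C_0 \equiv_B C_1$. One of $C_1, C_2$, say $C_1$, has a different type from $C_0$ over $X$. By (b), it has a common good extension with a conjugate of $C_0$ over $X$. The model $X$ splits this extension.
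\end{proof}

Call a cube $(\bB,\bQ)$ in $\theta^+$ \emph{free} if $\bB$ is primary and, for some filtration, each $Q^\alpha$ is free from $B^{\alpha+1}$ over $B^\alpha$.

\begin{lem}\label{generic}\
\begin{enumerate}
\item Every primary boundary $\bB$, with a given filtration by limit boundaries, is the boundary of a cube that is free along this filtration.
\item Every free cube extends to a primary cube.
\end{enumerate}
\end{lem}
\begin{proof}
(1) By Lemma \ref{split}(1), we can build a continuous $\ll$-chain $(W^\alpha)$ and a continuous chain of elementary maps $h_\alpha : B^\alpha \to W^\alpha$, with $W^\alpha$ free from $h_{\alpha+1}(B^{\alpha+1})$. The maps at limit steps, including step $\theta^+$, are elementary by Lemma \ref{rigid}. Pull back along the last one.

(2) Let $(\bB,\bQ)$ be free. We build a continuous $\ll$-chain of cubes $(C^\alpha,P^\alpha)$ in $\theta$, with each $C^\alpha$ a limit, and a continuous chain of embeddings $h_\alpha : (B^\alpha,Q^\alpha) \to (C^\alpha,P^\alpha)$, starting with $h_0 = \id$. At step $\alpha$, Lemma \ref{split}(2) gives a good $C \ge C^\alpha$ which $P^\alpha$ splits, unless $P^\alpha$ is isolated over $C^\alpha$; in that case put $C = C^\alpha$. By (b), $h_\alpha$ extends to an automorphism $g$ such that $g(B^{\alpha+1})$ and $C$ have a common good extension. Let $C^{\alpha+1}$ be a limit $\ll$-extension of it. Put $h_{\alpha+1} = g \rest Q^{\alpha+1}$, and let $P^{\alpha+1} \gg P^\alpha$ contain $C^{\alpha+1} \cup g(Q^{\alpha+1})$. At limit steps the boundary is good by Lemma \ref{boundaries}(2). The cube $(\bB,\bQ)$ embeds into the union $\bR = (\bC,\bP)$, and we show that $\bR$ is primary.

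By (1) there is a cube $(\bC,\bW)$ that is free along $(C^\alpha)$. So $W^\delta$ never splits $C^{\delta+1}$. By Theorem \ref{reflection}(\ref{r2}) for $\bW \subseteq \bW \cup \bP$, there is a club of $\delta$ such that $P^\delta$ does not split $C^{\delta+1}$ either. Fix such a $\delta$. By construction, $P^\delta$ is isolated over $C^\delta$.

It remains to show that $P^\delta$ is isolated over the boundary of each face $R^\delta[v,w]$ of positive dimension. We use induction on $|v|$. Let $j \in w \setminus v$, and let $\bD$ and $\bA$ be the boundaries of $\bR[v,w]$ and $\bR[v \cup \{j\},w]$. Their stages are good. As a set, $D^\delta = L \cup A^\delta$, where $L$ is the top of the good face $R^\delta[v, w \setminus \{j\}]$. Let $g \in \Aut(A^\delta)$ and $\gamma > \delta$. The boundary of this last face is fixed by $g$ and extended by $A^\gamma$. So there is $g' \in \Aut(A^\gamma)$ such that $g'g$ fixes $L$, and hence $D^\delta$. By the induction hypothesis $g'g(P^\delta) \equiv_{D^\gamma} P^\delta$, and so $g(P^\delta) \equiv_{A^\gamma} P^\delta$. Every good extension of $A^\delta$ can be moved over $A^\delta$ into some $A^\gamma$, so $P^\delta$ is isolated over $A^\delta$.
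\end{proof}

\begin{proof}[Proof of Theorem \ref{cubes}]
By Lemma \ref{generic}, primary cubes in $\theta^+$ exist. Let $(\bB,\bP)$ be one.

It is good. Its proper faces are good by induction. Its boundary is a limit in $\theta^+$, so Lemma \ref{stationary}, applied one cardinal higher, gives a $\theta^+$-model isolated over $\bB$. By Lemma \ref{prime}, $\bP$ embeds into that model over $\bB$, so $\bP$ is isolated too.

It has a primary $\ll$-extension. Take a primary boundary $\bB_1 \gg \bB$. It is conjugate to $\bB$, so it is the boundary of a primary cube $(\bB_1,\bP_1)$. Take $\bQ \gg \bP$ containing $\bP_1$. By Lemma \ref{free-club} the cube $(\bB_1,\bQ)$ is free, so by Lemma \ref{generic} it extends to a primary cube.

Thus there is a $\ll$-chain $(\bR_k)_{k < \omega}$ of good primary cubes. Its union is an $\omega$-limit in $\theta^+$. By Lemma \ref{univ-refl}, club many stages of the union are $\omega$-limits in $\theta$. By $(\ast)$ these are isomorphic to a stage of $\bR_0$, so they are good. Hence the union is primary.
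\end{proof}

\section{The main categoricity transfer}\label{main-sec}

Suppose for the moment that $\mu_0 = \lambda^{+\omega}$. We now allow models outside $\sea$. A \emph{diagram in $\theta^+$ on a set $J$} consists of models $R_u$, increasing with the finite set $u \subseteq J$, and elements $(a_i)_{i \in J}$, such that each $(R_u)_{u \subseteq w}$ is isomorphic over $M_*$ to a primary cube in $\theta^+$. For $I \subseteq J$ let $R_I$ be the union of the $R_u$ with $u \subseteq I$ finite. It belongs to $\Ksl{\theta^+}$ and has size $\theta^+ + |I|$.

\begin{lem}\label{diagrams}\
\begin{enumerate}
\item\label{d1} Let $R$ and $R'$ be diagrams in $\theta^+$ on $J$. Any compatible isomorphisms $R_u \cong R_u'$ over $M_*$ that respect the $a_i$, given for a downward closed family of finite sets $u$, extend to an isomorphism of the diagrams.
\item\label{d2} On every set $J$ there is a diagram in $\theta^+$, with any prescribed $\theta^+$-model as $R_\emptyset$.
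\end{enumerate}
\end{lem}
\begin{proof}
Part (1) follows from Corollary \ref{fill} by induction on $|u|$. For (2) we build a directed system of embeddings by induction on $|w|$. Suppose that $(R_u)_{u \subsetneq w}$ has been built, and take any primary cube $S$ indexed by $w$. As in (1), there are compatible isomorphisms $R_u \cong S_u$ for $u \subsetneq w$. Use them to attach $S_w$ as $R_w$. Finally pass to the direct limit.
\end{proof}

\begin{lem}\label{no-pair}
There is no pair in $\lambda$, whatever the value of $\mu_0$.
\end{lem}
\begin{proof}
If $\mu < \lambda^{+\omega}$, write $\mu = \theta^+$. By categoricity and Lemma \ref{pairs}(\ref{p2}) there is no pair in $\theta$, and by Lemma \ref{pairs}(\ref{p1}) there is none in $\lambda$.

Now let $\mu \ge \lambda^{+\omega}$. Suppose that there is a pair in $\lambda$, and let $M$ and $p$ be as in Lemma \ref{orth}. We claim that if $\bR$ is a primary cube in $\lambda^+$ with $M \subseteq \bR_\emptyset$, and $b$ realizes $p$ with $b \perp_M \bR_\emptyset$, then $b$ is not in the top of $\bR$. In dimension $0$ this holds because $p$ is nonalgebraic. In general it suffices to show that $b \perp_M \bR_{\{j\}}$ for some $j \in w$, since we can then apply induction to the face $\bR[\{j\},w]$.

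So let $(M',N')$ be a good stage of the $1$-cube $(\bR_\emptyset,\bR_{\{j\}})$, with $M \subseteq M'$. By Lemma \ref{orth}, $b \in L$ for some pair $(M',L)$, and some $g \in \Aut(M'a_j)$ sends a realization of $p|N'$ to $b$. Thus $b \perp_M g(N')$. Since $a_j \notin L$, isolation gives $g(N') \equiv_L N'$. Hence $b \perp_M N'$, and the claim is proved.

Take a diagram in $\lambda^+$ on $\mu$ with $M \subseteq R_\emptyset$. By the claim, its union omits a type over $R_\emptyset \in \Sat_{\lambda^+}$. The union of a diagram in $\lambda^{++}$ on $\mu$ lies in $\Ksl{\lambda^{++}}$, so it realizes all types over its submodels in $\Sat_{\lambda^+}$. These are two nonisomorphic models of size $\mu$, a contradiction.
\end{proof}

\begin{thm}[Main theorem]\label{main}
Assume Hypothesis \ref{hyp}, and let $\K^* = \Ksl{\lambda}$. Then $\K^*$ is categorical and has no maximal models in every cardinal of $[\lambda,\mu]$, and $\K^*_{[\lambda,\mu)}$ has amalgamation and is $\lambda$-tame. If $\mu \ge \lambda^{+\omega}$, then $\K^*$ is categorical in every cardinal $\ge \lambda$, has amalgamation and no maximal models, and is $\lambda$-tame.
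\end{thm}
\begin{proof}
By Lemmas \ref{no-pair} and \ref{pairs} and induction, $\K^*_{\theta^+} = \Sat_{\theta^+}$ for every $\theta$. So $\K^*$ is categorical in each $\theta$ and $\theta^+$, and has amalgamation and no maximal models in each $\theta$. By Corollary \ref{tame}, types over its models of size less than $\mu_0$ are determined by their restrictions of size $\lambda$. The model of size $\mu$ has a proper extension of size $\mu$, since $\K$ has larger models. Together with Fact \ref{basic}(\ref{ap-int}), this settles the case $\mu < \lambda^{+\omega}$.

Let $\mu \ge \lambda^{+\omega}$. All diagrams below are in $\lambda^+$. Every member of $\K^*$ contains a copy of $M_*$, so we may assume that it contains $M_*$.

\emph{Claim.} A diagram inside $N \in \K^*$ extends to one whose union is $N$.

By Zorn's lemma, it is enough to extend a diagram on $J$ with $R_J \ne N$. Take models $M \subsetneq M' \le N$ in $\K^*_\lambda$ with $M_* \le M = M' \cap R_J$. They do not form a pair, so there is $a_j \in q(N) \setminus R_J$, where $j$ is a new index. By Lemma \ref{exchange} and Corollary \ref{fill} we can choose the models $R_{u \cup \{j\}} \le N$ by induction on $|u|$. Each step takes place inside a submodel of $N$ that lies in $\K^*_{\lambda^+} = \Sat_{\lambda^+}$, and so can be carried out in $\sea$. This proves the claim.

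\emph{Categoricity and no maximal models.} By the claim, a member of $\K^*$ of size $\nu > \lambda^+$ is the union of a diagram on $\nu$. By Lemma \ref{diagrams}, such a model exists, is unique, and embeds into a larger one.

\emph{Amalgamation.} Let $N \le N_1, N_2$ have size greater than $\lambda$. Write $N = R_J$, and extend this diagram to diagrams on $J_1$ and $J_2$ with unions $N_1$ and $N_2$. If, say, $|J_1 \setminus J| \le |J_2 \setminus J|$, then $N_1$ embeds into $N_2$ over $N$ by Lemma \ref{diagrams}(\ref{d1}). Now apply Fact \ref{basic}(\ref{ap-int}).

\emph{Tameness.} Let $N \le N'$ have size greater than $\lambda$, and let $c,c' \in N'$ have the same type over each submodel of $N$ in $\K^*_\lambda$. Write $N = R_J$ and $N' = R_{J \cup I}$, with $I$ disjoint from $J$. Enlarging $N'$, we may assume $|I| \ge \lambda^+$. There are finite $u \subseteq J$ and $v \subseteq I$ with $c,c' \in R_{u \cup v}$. Replacing $J$ by $J \setminus u$ and each $R_t$ by $R_{u \cup t}$, we may assume $u = \emptyset$.

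By Corollary \ref{tame}, $c$ and $c'$ have the same type over $R_\emptyset$. By the argument for amalgamation, every extension of $R_v$ of size $\lambda^+$ embeds into $R_I$ over $R_v$. So there is an embedding $\sigma : R_v \to R_I$ over $R_\emptyset$ with $\sigma(c) = c'$. Start with the diagram $(\sigma(R_t))_{t \subseteq v}$, well-order $J$, and add the elements $a_j$, $j \in J$, one at a time as in the claim. At step $j$, choose the new models inside $R_{I \cup J_{\le j}}$, and use the old $R_t$ whenever $t \subseteq J$. This is possible because the diagram built before step $j$ lies in $R_{I \cup J_{<j}}$, which does not contain $a_j$. We obtain a second diagram on $v \cup J$. By Lemma \ref{diagrams}(\ref{d1}), $\sigma \cup \id_N$ extends to an embedding $R_{v \cup J} \to N'$. Hence $\tp(c/N) = \tp(c'/N)$.
\end{proof}

\begin{remark}\label{dagger-rmk}
Apart from $(\dagger)$, Hypothesis \ref{hyp} is the hypothesis of \cite[Theorem 8.3]{Vas19}. There $(\dagger)$ enters through Fact 3.18, which asserts that it follows from nice stability in $\theta$ and $\theta^+$. Here is a counterexample to that assertion. Consider equivalence relations with a unary predicate, such that every class meeting the predicate is countable. Let $M \le N$ if $M \subseteq N$ and each class of $M$ that meets the predicate in $M$ is a class of $N$. The amalgamation bases of size $\aleph_0$ or $\aleph_1$ are the models in which every countable class meets the predicate, and this AEC is nicely stable in both cardinals. An $(\aleph_0,\aleph_1)$-limit has only countable classes, whereas an $(\aleph_1,\aleph_1)$-limit has uncountable ones. The example is not categorical, and we have not shown that $(\dagger)$ can be dropped from Theorem \ref{main}.
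\end{remark}

\begin{remark}\label{endpoint-rmk}
The statement of \cite[Theorem 8.3]{Vas19} includes the endpoint $\mu$ for amalgamation and tameness. For $\mu < \lambda^{+\omega}$ its proof, through Fact 8.1 there, gives them on $[\lambda,\mu)$. Under WGCH, the Hart--Shelah class with spectrum $[\aleph_0,\aleph_2]$ satisfies Hypothesis \ref{hyp} with $\lambda = \aleph_0$ and $\mu = \aleph_2$, and its types over models of size $\aleph_2$ are not $\aleph_0$-tame \cite{BK09}.
\end{remark}

\section{Categoricity assuming amalgamation}\label{ap-sec}

We drop Hypothesis \ref{hyp} and assume WGCH.

\begin{fact}[\cite{BGVV17}, {\cite[5.7]{Vas17c}}]\label{structure}
Let $\K$ be an AEC with amalgamation and no maximal models, categorical in $\mu > \LS(\K)$. Then $\K$ is stable in every cardinal of $[\LS(\K),\mu)$. For $\LS(\K) < \theta \le \mu$, the $\theta$-saturated models form an AEC with L\"owenheim--Skolem number $\theta$, and the model of size $\mu$ is saturated.
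\end{fact}

\begin{fact}[{\cite[I.1.11]{She09}, \cite[9.2]{Vas17a}}]\label{hanf}
Let $\K$ be an AEC.
\begin{enumerate}
\item If $\K$ does not have arbitrarily large models, then $\K_{\ge \chi} = \emptyset$ for some $\chi < h(\LS(\K))$.
\item Suppose that $\K$ has amalgamation and is categorical in some $\mu > \LS(\K)$, and that the model of size $\mu$ is $\LS(\K)^+$-saturated. Then for some $\chi < h(\LS(\K))$, all members of $\K_{\ge \chi}$ are $\LS(\K)^+$-saturated.
\end{enumerate}
\end{fact}

\begin{lem}\label{verify}
Let $\K$ have amalgamation, joint embedding and arbitrarily large models, and let it be categorical in $\mu > \lambda^+$, where $\lambda \ge \LS(\K)$. Then Hypothesis \ref{hyp} holds in each of the following cases.
\begin{enumerate}
\item $\K$ is categorical in $\lambda$. Here $\Ksl{\lambda} = \K_{\ge \lambda}$.
\item $\lambda > \LS(\K)$. Here $\Ksl{\lambda}$ is the class of $\lambda$-saturated models.
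\end{enumerate}
\end{lem}
\begin{proof}
There are no maximal models, so Fact \ref{structure} applies. Stability and amalgamation give nice stability. The saturated model of each size in $(\LS(\K),\mu]$ is superlimit, and so is the model of size $\lambda$ in the first case. Finally, both kinds of limit in $(\dagger)$ are saturated models of size $\theta^+$, so they are isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectrum}]
Write $\ell = \LS(\K)$. If $\lambda \in \Cat(\K)$, then $\K_{\ge \lambda}$ has joint embedding, by amalgamation. So Lemma \ref{verify}(1) and Theorem \ref{main} show that $\Cat(\K)$ contains every cardinal lying between two of its members.

Suppose first that $\K$ is categorical in some $\mu \ge \ell^{+\omega}$. By amalgamation, embedding into a common model is an equivalence relation on $\K$. It has at most $2^\ell$ classes, each an AEC with amalgamation and joint embedding. By categoricity, exactly one class has arbitrarily large models. Let $\K'$ consist of its members of size at least $\ell$. Since $h(\ell)$ has cofinality $(2^\ell)^+$, Fact \ref{hanf}(1) shows that $\K$ and $\K'$ agree above some cardinal less than $h(\ell)$. Apply Lemma \ref{verify}(2) and Theorem \ref{main} to $\K'$ with $\lambda = \ell^+$. They show that $\K'$ has exactly one $\ell^+$-saturated model in each cardinal $\ge \ell^+$. By Facts \ref{structure} and \ref{hanf}(2), all members of $\K'$ above some cardinal less than $h(\ell)$ are $\ell^+$-saturated. So $\Cat(\K)$ contains an end segment that starts below $h(\ell)$. Having no gaps, it is of the third form.

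Suppose now that $\Cat(\K)$ is a nonempty subset of $[\ell,\ell^{+\omega})$, with least element $\ell^{+m}$. If it were infinite, it would contain every $\ell^{+n}$ with $n > m$. By Fact \ref{structure}, applied to $\K_{\ge \ell^{+m}}$, the models of these sizes would be saturated. Then all models of size $\ell^{+\omega}$ would be saturated, and $\ell^{+\omega}$ would belong to $\Cat(\K)$. So $\Cat(\K)$ is finite, and therefore of the second form.
\end{proof}

\begin{thebibliography}{BGVV17}

\bibitem[Bal09]{Bal09} J.~T. Baldwin, \emph{Categoricity}, University Lecture Series, vol.~50, American Mathematical Society, 2009.

\bibitem[BGVV17]{BGVV17} W.~Boney, R.~Grossberg, M.~VanDieren, and S.~Vasey, \emph{Superstability from categoricity in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{168} (2017), 1383--1395.

\bibitem[BK09]{BK09} J.~T. Baldwin and A.~Kolesnikov, \emph{Categoricity, amalgamation, and tameness}, Israel J. Math. \textbf{170} (2009), 411--443.

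\bibitem[BL71]{BL71} J.~T. Baldwin and A.~H. Lachlan, \emph{On strongly minimal sets}, J. Symbolic Logic \textbf{36} (1971), 79--96.

\bibitem[DS78]{DS78} K.~J. Devlin and S.~Shelah, \emph{A weak version of $\Diamond$ which follows from $2^{\aleph_0} < 2^{\aleph_1}$}, Israel J. Math. \textbf{29} (1978), 239--247.

\bibitem[Esp23]{Esp23} C.~Esp\'indola, \emph{A complete classification of categoricity spectra of accessible categories with directed colimits}, preprint, 2023.

\bibitem[GV06]{GV06} R.~Grossberg and M.~VanDieren, \emph{Shelah's categoricity conjecture from a successor for tame abstract elementary classes}, J. Symbolic Logic \textbf{71} (2006), 553--568.

\bibitem[JS13]{JS13} A.~Jarden and S.~Shelah, \emph{Non-forking frames in abstract elementary classes}, Ann. Pure Appl. Logic \textbf{164} (2013), 135--191.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Eventual categoricity for abstract elementary classes}, preprint, September 2026, \url{https://github.com/openai/math}.

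\bibitem[She83]{She83} S.~Shelah, \emph{Classification theory for non-elementary classes I: The number of uncountable models of $\psi \in L_{\omega_1,\omega}$, Parts A and B}, Israel J. Math. \textbf{46} (1983).

\bibitem[She99]{She99} S.~Shelah, \emph{Categoricity for abstract classes with amalgamation}, Ann. Pure Appl. Logic \textbf{98} (1999), 261--294.

\bibitem[She09]{She09} S.~Shelah, \emph{Classification theory for abstract elementary classes}, Studies in Logic, vol.~18, College Publications, 2009.

\bibitem[SV24]{SV24} S.~Shelah and S.~Vasey, \emph{Categoricity and multidimensional diagrams}, J. Eur. Math. Soc. \textbf{26} (2024), 2301--2372.

\bibitem[Van06]{Van06} M.~VanDieren, \emph{Categoricity in abstract elementary classes with no maximal models}, Ann. Pure Appl. Logic \textbf{141} (2006), 108--147.

\bibitem[Van16]{Van16} M.~VanDieren, \emph{Symmetry and the union of saturated models in superstable abstract elementary classes}, Ann. Pure Appl. Logic \textbf{167} (2016), 395--407.

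\bibitem[Vas17a]{Vas17a} S.~Vasey, \emph{Downward categoricity from a successor inside a good frame}, Ann. Pure Appl. Logic \textbf{168} (2017), 651--692.

\bibitem[Vas17b]{Vas17b} S.~Vasey, \emph{On the uniqueness property of forking in abstract elementary classes}, Math. Log. Q. \textbf{63} (2017), 598--604.

\bibitem[Vas17c]{Vas17c} S.~Vasey, \emph{Saturation and solvability in abstract elementary classes with amalgamation}, Arch. Math. Logic \textbf{56} (2017), 671--690.

\bibitem[Vas19]{Vas19} S.~Vasey, \emph{The categoricity spectrum of large abstract elementary classes}, Selecta Math. \textbf{25} (2019); arXiv:1805.04068.

\bibitem[Vas20]{Vas20} S.~Vasey, \emph{Tameness from two successive good frames}, Israel J. Math. (2020); arXiv:1707.09008.

\bibitem[Zil05]{Zil05} B.~Zilber, \emph{A categoricity theorem for quasi-minimal excellent classes}, Logic and its applications, Contemp. Math., vol.~380, American Mathematical Society, 2005, pp.~297--306.

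\end{thebibliography}

\end{document}
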